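\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sep}{Sep}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\S}{\mathfrak{S}}

\title{Sidorenko's inequality characterizes finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao extended Sidorenko's inequality for linear extensions to the Cayley graphs of all finite Coxeter groups. We prove the converse: an antipodal partial cube satisfies Sidorenko's inequality only if it is such a Cayley graph. In particular, the \emph{hull metric} cannot exist on the regions of a central hyperplane arrangement, or on the topes of an oriented matroid, unless it is combinatorially a reflection arrangement. For oriented matroids there is a gap: in every other case the inequality fails by a factor bounded away from $1$, independently of the rank and of the number of elements.

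We also show that every partial cube carrying the hull metric, finite or infinite, is a mediangle graph whose cells are Cayley graphs of finite Coxeter groups.
\end{abstract}

\maketitle

\section{Introduction}

A set of vertices of a connected graph $G$ is \emph{convex} if it contains all geodesics between its members, and $\conv(X)$ denotes the smallest convex set containing $X$. Following Gaetz and Gao \cite{GG-hull}, we say that $G$ has the \emph{hull property} if
\begin{equation}\label{eq:hull}
|\conv(x,y)|\cdot|\conv(y,z)|\geq|\conv(x,z)|
\end{equation}
for all vertices $x,y,z$. In that case $\log|\conv(-,-)|$ is a metric, the \emph{hull metric}. They conjectured a strong form of (\ref{eq:hull}) for the Cayley graph $\cay(W)$ of a Coxeter group $W$ with respect to its simple reflections. Our subject is the opposite question: does the inequality force the presence of a Coxeter group?

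The natural setting is that of \emph{partial cubes}, the isometric subgraphs of hypercubes. A partial cube is \emph{antipodal} if each vertex $x$ has an antipode $-x$, that is, a vertex with $\conv(x,-x)=G$. Graphs of regions of real central hyperplane arrangements are antipodal partial cubes. So are tope graphs of oriented matroids, and there are still others. We write $|G|$ for the number of vertices of $G$.

\begin{defin}\label{def:ratio}
The \emph{Sidorenko ratio} of an antipodal partial cube $G$ is
\[
\sigma(G)=\min_{x,y\in G}\frac{|\conv(x,y)|\cdot|\conv(y,-x)|}{|G|}.
\]
Taking $y=x$ shows that $\sigma(G)\leq1$. We say that $G$ \emph{satisfies Sidorenko's inequality} if $\sigma(G)=1$, that is, if (\ref{eq:hull}) holds whenever $z=-x$.
\end{defin}

For $G=\cay(\S_n)$ this is Sidorenko's theorem \cite{Sidorenko} that $e(P)e(\overline P)\geq n!$, where $P$ is a two-dimensional poset on $n$ elements, $\overline P$ is its complement, and $e$ counts linear extensions. Gaetz and Gao recently proved that $\sigma(\cay(W))=1$ for every finite Coxeter group $W$ \cite{GG-separable}.

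\subsection{Main results}
There are no other examples.

\begin{theorem}\label{thm:main}
An antipodal partial cube satisfies Sidorenko's inequality if and only if it is isomorphic to $\cay(W)$ for a finite Coxeter group $W$. In particular, every antipodal partial cube with the hull property is the Cayley graph of a finite Coxeter group.
\end{theorem}

The ``if'' direction is the result of \cite{GG-separable} just quoted, and the ``only if'' direction is new. The last sentence of the theorem confirms an observation made on examples by a referee of \cite{GG-hull} and recorded in the closing remark of that paper. It had been proved for graphical arrangements \cite[Theorem~6.2]{GG-hull}.

For oriented matroids we prove more: Sidorenko's inequality cannot even be close to true outside the Coxeter case.

\begin{theorem}\label{thm:gap}
Let $G$ be the tope graph of a simple oriented matroid, for instance the graph of regions of a real central hyperplane arrangement. If $\sigma(G)\geq\frac{199}{200}$, then $G\cong\cay(W)$ for a finite Coxeter group $W$.
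\end{theorem}

A simple oriented matroid is determined up to isomorphism by its tope graph \cite[Section~4.2]{BLSWZ}. The conclusion therefore says that the oriented matroid is that of a reflection arrangement.

\begin{ex}
The regions of four generic planes through the origin of $\mathbb R^3$ can be labeled by the $14$ non-constant vectors in $\{+,-\}^4$. For $x=({-}{+}{+}{+})$ and $y=({+}{-}{+}{+})$ we have $|\conv(x,y)|=3$ and $|\conv(y,-x)|=4$. So $\sigma\leq12/14$.
\end{ex}

Earlier characterizations of reflection arrangements assume some symmetry or uniformity from the start. Marc \cite{Marc} characterized their graphs of regions by the existence of mirror automorphisms. In rank three, Ehrenborg, Klivans and Reading \cite{EKR} characterized them by congruence of the regions, and Geis \cite{Geis} by the condition that all regions have the same connected diagram. The hypothesis of Theorem~\ref{thm:main} is only an inequality between cardinalities, and the group has to be produced from it.

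The full hull property also has strong consequences for partial cubes which are not antipodal. A \emph{cell} of a partial cube is a convex subgraph which is itself antipodal.

\begin{theorem}\label{thm:general}
Let $G$ be a partial cube, finite or infinite, with the hull property.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If two edges at a vertex $x$ both lead closer to a vertex $y$, then they lie on a convex cycle contained in $\conv(x,y)$.
\item Two distinct convex cycles have at most one edge in common.
\item Every cell of $G$ is the Cayley graph of a finite Coxeter group.
\end{enumerate}
\end{theorem}

Conditions (i) and (ii) say that $G$ is a bipartite \emph{mediangle graph}. This class was introduced by Genevois \cite{Genevois} as a common generalization of median graphs and Coxeter Cayley graphs. By a theorem of Chepoi, Genevois and Knauer \cite{CGK}, its members are tope graphs of complexes of oriented matroids. As an example of (iii), if the regions of a locally finite affine arrangement carry the hull metric, then each localization is combinatorially a reflection arrangement.

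Our results are necessary conditions for the hull property, and we do not prove new cases of the conjecture of \cite{GG-hull}. That paper establishes it for $\S_n$, $B_n$ and right-angled groups, and by computer for $D_4$, $F_4$ and $H_3$. The dihedral case is immediate, and Liu \cite{Liu} treats the irreducible affine groups of rank three. Since the hull property passes to products, Theorem~\ref{thm:main} now decides it for every antipodal partial cube, except for Cayley graphs of groups with a factor of type $D_n$ ($n\geq5$), $E_6$, $E_7$, $E_8$ or $H_4$.

\subsection{Outline}
Section~\ref{sec:background} recalls what we need about partial cubes and oriented matroids. In Section~\ref{sec:equidistribution} we show that Sidorenko's inequality spreads the vertices evenly around every cell, and use this to reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:gap}.

Section~\ref{sec:rank-three} determines the flats of rank three by a Gauss--Bonnet argument. Section~\ref{sec:group} passes to arbitrary rank and constructs the Coxeter group, completing the proofs of Theorems~\ref{thm:main} and~\ref{thm:gap}.

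Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}. Finally, Section~\ref{sec:signed} treats acyclic orientations of signed graphs, a case proposed by a second referee of \cite{GG-hull}.

\section{Background on partial cubes and oriented matroids}\label{sec:background}

\subsection{Partial cubes}
See \cite{KM} for the material in this subsection. We regard a partial cube $G$ as a set of sign vectors in $\{+,-\}^E$, with no coordinate constant on $G$. Let $\sep(x,y)$ be the set of coordinates in which $x$ and $y$ differ. The \emph{label} of an edge is the coordinate that changes along it, and a geodesic from $x$ to $y$ uses each label in $\sep(x,y)$ once and no other label. We have
\[
\conv(x,y)=\{z\in G\mid \sep(x,z)\subseteq\sep(x,y)\}.
\]
Prescribing the signs of some coordinates defines a convex set. A convex subgraph $H$ is again a partial cube, and it inherits the hull property. We write $E(H)$ for the set of labels of its edges.

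Let $x^e$ be the vector obtained from $x$ by changing the sign at $e$. We call $e$ a \emph{wall} of $x\in G$ if $x^e\in G$. The restriction of $x$ to $F\subseteq E$ is denoted $x|_F$.

If $G$ is antipodal, then it is finite and the antipode of $x$ is the negated sign vector. A convex cycle is a cell: its labels read $f_1,\dots,f_m,f_1,\dots,f_m$ in cyclic order, with the $f_i$ distinct, and it is the convex hull of any two opposite vertices. A convex subgraph $H$ is \emph{gated} if every $y\in G$ agrees on $E(H)$ with some vertex of $H$.

\subsection{Oriented matroids}
Let $\M$ be a simple oriented matroid on $E$. Its topes form an antipodal partial cube $G\subseteq\{+,-\}^E$, the \emph{tope graph}. The following criterion is due to Knauer and Marc, and in the language of sign vectors to da Silva.

\begin{theorem}[{\cite[Theorem~1.1 and Section~7]{KM}, \cite{daSilva}}]\label{thm:KM}
An antipodal partial cube is the tope graph of a simple oriented matroid if and only if all of its cells are gated.
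\end{theorem}

We write $\cl$ for closure in the underlying matroid. For a flat $F$, let $G_F$ be the tope graph of the restriction $\M|F$. We use the following standard facts \cite[Chapters~4--6]{BLSWZ}.

\begin{prop}\label{prop:OM}
Let $F$ be a flat of $\M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $G_F=\{x|_F\mid x\in G\}$. There is a cell $H$ of $G$ with $E(H)=F$ which restriction maps isomorphically onto $G_F$.
\item If $F$ has rank two and $|F|=m$, then $G_F$ is a cycle of length $2m$. The only vertex of $G_F$ separated from $t$ by both walls of $t$ is $-t$.
\item If $F$ has rank three, then $\M|F$ is represented by an arrangement of pseudocircles on the $2$-sphere, any two of which meet. The topes are its regions. Each region is a polygon with at least three sides, one for each wall. The pseudocircles through a vertex form a flat of rank two, whose size is called the \emph{multiplicity} of the vertex.
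\end{enumerate}
\end{prop}

A wall of $x$ which lies in $F$ is clearly a wall of $x|_F$. For distinct $a,b\in E$ we put $m(a,b)=|\cl\{a,b\}|$.

\subsection{Coxeter groups}
For a finite Coxeter group $W$, the graph $\cay(W)$ is the graph of regions of the reflection arrangement. The antipode of $u$ is $uw_0$, and $\conv(\id,u)$ is the right weak order interval $[\id,u]_R$.

\begin{theorem}[{Gaetz and Gao \cite[Theorem~1.3]{GG-separable}}]\label{thm:GG}
For every element $u$ of a finite Coxeter group $W$, the multiplication map $[\id,w_0u^{-1}]_L\times[\id,u]_R\to W$ is surjective.
\end{theorem}

Inversion carries the left interval $[\id,w_0u^{-1}]_L$ to $[\id,uw_0]_R$. Hence $|\conv(u,\id)|\cdot|\conv(\id,uw_0)|\geq|W|$, and translating gives $\sigma(\cay(W))=1$.

\section{Equidistribution}\label{sec:equidistribution}

Let $G$ be an antipodal partial cube and let $\sigma=\sigma(G)$. For $F\subseteq E$, let $\mu_F$ be the probability distribution of $z|_F$, where $z$ is a uniformly random vertex of $G$. It is invariant under negation.

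The vertices $y$ and $-x$ agree exactly on $\sep(x,y)$. So Definition~\ref{def:ratio} says that
\begin{equation}\label{eq:ratio}
|\conv(x,y)|\cdot\mu_F(y|_F)\geq\sigma\qquad\text{when }F=\sep(x,y).
\end{equation}

\begin{lemma}\label{lem:fibers}
Let $H$ be a cell and $F=E(H)$. Then $\mu_F(h|_F)\geq\sigma/|H|$ for all $h\in H$.
\end{lemma}
\begin{proof}
Apply (\ref{eq:ratio}) with $y=h$ and with $x$ the antipode of $h$ in $H$.
\end{proof}

\begin{prop}\label{prop:is-OM}
If $G$ satisfies Sidorenko's inequality, then it is the tope graph of a simple oriented matroid.
\end{prop}
\begin{proof}
Let $H$ be a cell and $F=E(H)$. The $|H|$ vectors $h|_F$ are distinct, and by Lemma~\ref{lem:fibers} each has probability at least $1/|H|$. They therefore exhaust the support of $\mu_F$, which means that $H$ is gated. Now apply Theorem~\ref{thm:KM}.
\end{proof}

From here to the end of Section~\ref{sec:group}, $G$ is the tope graph of a simple oriented matroid $\M$ with $\sigma\geq\frac{199}{200}$. We put
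\[
\eta=\frac{1-\sigma}{\sigma}\leq\frac1{199}.
\]

\begin{lemma}\label{lem:measure}
Let $F$ be a flat, and let $S\subseteq G_F$ satisfy $S\cap(-S)=\emptyset$. Then
\[
\frac{|S|}{|G_F|}\leq\frac{\mu_F(S)}{\sigma}\leq\frac{|S|}{|G_F|}+\frac\eta2.
\]
\end{lemma}
\begin{proof}
Subtract from $\mu_F$ the uniform measure on $G_F$ of total mass $\sigma$. By Proposition~\ref{prop:OM}(a) and Lemma~\ref{lem:fibers}, the difference is nonnegative. It has total mass $1-\sigma$ and is invariant under negation, so it gives $S$ mass at most $(1-\sigma)/2$.
\end{proof}

\section{Flats of rank three}\label{sec:rank-three}

Fix a flat $L$ of rank three, represented as in Proposition~\ref{prop:OM}(c), and let $n=|G_L|$. The pseudocircles through a vertex of multiplicity $m$ divide the regions into $2m$ \emph{sectors}. These are the fibers of $G_L\to G_F$, where $F$ is the corresponding flat of rank two.

If $S$ is the sector over $t\in G_F$, then $\mu_L(S)=\mu_F(t)$. Applying Lemma~\ref{lem:measure} to both $L$ and $F$ gives
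\begin{equation}\label{eq:sector}
\left|\frac{2|S|}{n}-\frac1m\right|\leq\eta.
\end{equation}

For a region $x$ with $k$ vertices, of multiplicities $m_1,\dots,m_k$, we define the \emph{curvature}
\[
\kappa(x)=2-\sum_{i=1}^k\left(1-\frac1{m_i}\right).
\]
A vertex of multiplicity $m$ lies on $2m$ regions. So the curvatures add up to twice the Euler characteristic of the sphere:
\begin{equation}\label{eq:euler}
\sum_x\kappa(x)=4.
\end{equation}
The next lemma shows that the curvature is spread almost evenly. The identity (\ref{eq:GB}) in its proof is a counting version of the classical angle-sum relation for spherical polygons.

\begin{lemma}\label{lem:curvature}
If the region $x$ has $k$ sides, then $|\kappa(x)-4/n|\leq k\eta$.
\end{lemma}
\begin{proof}
Let $y\neq\pm x$ be a region. We claim that the sides of $x$ with label in $\sep(x,y)$ form a nonempty proper arc of the boundary of $x$. There is such a side, because a geodesic from $x$ to $y$ begins by crossing one. The same remark applied to $-y$ shows that not every side is of this kind.

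Suppose that these sides do not form an arc. Then there are sides $a,b,c,d$ in cyclic order with $a,c\in\sep(x,y)$ and $b,d\notin\sep(x,y)$. Geodesics from $x^a$ to $y$ and from $x^c$ to $y$ avoid $x$ and cross neither $b$ nor $d$. Draw them on the sphere and join their initial points by an arc through $x$ from side $a$ to side $c$. This gives a closed curve $\gamma$ disjoint from the pseudocircles $b$ and $d$. An arc through $x$ from side $b$ to side $d$ can be chosen to cross $\gamma$ once. Since the pseudocircles $b$ and $d$ meet, this arc can be closed up inside their union. We obtain two closed curves on the sphere crossing exactly once, which is impossible. This proves the claim.

For any region $y$, take the number of sides of $x$ with label in $\sep(x,y)$, and subtract the number of vertices of $x$ at which both sides have label in $\sep(x,y)$. By the claim the result is $1$ for $y\neq\pm x$, and it is $0$ for $y=\pm x$. We sum this over $y$.

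Each side is counted for $n/2$ regions. Let $S_i$ be the sector containing $x$ at its $i$-th vertex. By Proposition~\ref{prop:OM}(b), that vertex is counted exactly for the regions in $-S_i$. Thus
\begin{equation}\label{eq:GB}
\frac{kn}2-\sum_{i=1}^k|S_i|=n-2.
\end{equation}
It follows that $\kappa(x)-4/n=\sum_i(1/m_i-2|S_i|/n)$, and we conclude by (\ref{eq:sector}).
\end{proof}

The \emph{type} of a triangular region is the multiset of multiplicities of its vertices.

\begin{prop}\label{prop:rank-three}
All regions of $\M|L$ are triangles, and they all have the same type. If $L$ contains a flat $F$ of rank two with $|F|\geq6$, then $|L\setminus F|=1$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:curvature}, a region with $k$ sides satisfies $-k\eta<\kappa\leq2-k/2$. This rules out $k\geq5$. A quadrilateral with a vertex of multiplicity at least $3$ has $\kappa\leq-1/6<-4\eta$, so it is ruled out as well. Thus every region is either a triangle, or a quadrilateral with all multiplicities equal to $2$ and curvature $0$.

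Let $x$ be a triangle of type $\{p,q,r\}$ with $r\leq5$, and let $x'$ be its neighbor across the side opposite to the vertex of multiplicity $r$. We claim that $x'$ is a triangle of the same type. If $x'$ were a quadrilateral, then $p=q=2$ and $\kappa(x)-\kappa(x')=1/r>7\eta$, contradicting Lemma~\ref{lem:curvature}. So $x'$ is a triangle of some type $\{p,q,r'\}$, and
\[
\left|\frac1r-\frac1{r'}\right|=|\kappa(x)-\kappa(x')|\leq6\eta<\frac1{30}=\frac15-\frac16.
\]
Hence $r'=r$, as claimed.

By (\ref{eq:euler}), some region $x$ has positive curvature. It is a triangle of type $\{2,2,r\}$, $\{2,3,3\}$, $\{2,3,4\}$ or $\{2,3,5\}$. If all of its multiplicities are at most $5$, then by the claim and the connectivity of $G_L$ all regions have this type.

Otherwise $x$ has type $\{2,2,r\}$ with $r\geq6$. Let $v$ be its vertex of multiplicity $r$. By the claim, all $2r$ regions around $v$ have this type. Consider their sides opposite to $v$. Two consecutive ones meet at a vertex of multiplicity $2$, where one of the two pseudocircles passes through $v$. So these sides all lie on one pseudocircle $\ell$. They form a closed curve, which must be the whole of $\ell$. Hence the $2r$ triangles fill one side of $\ell$, and their antipodes fill the other. The flat $L$ consists of $\ell$ and the pseudocircles through $v$, and both assertions follow.
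\end{proof}

\section{Recovering the group}\label{sec:group}

Proposition~\ref{prop:rank-three} is not sufficient by itself. For example, a generic section of a reflection arrangement of high rank has the same restrictions of rank three. We will use Sidorenko's inequality a second time to exclude such examples.

\subsection{Completing polygons}

\begin{defin}
A flat $F$ of rank two is \emph{complete at} $x\in G$ if every sign vector which agrees with $x$ outside $F$, and whose restriction to $F$ lies in $G_F$, is a tope. These $2|F|$ topes then form a cycle, the \emph{$F$-polygon} through $x$.
\end{defin}

If $L$ has rank three, any two walls $a,b$ of a region of $\M|L$ meet at a vertex of this triangle. The regions around that vertex show that $\cl\{a,b\}$ is complete at the region. We will extend this statement to $\M$ itself.

\begin{lemma}\label{lem:complete}
If $x,z\in G$ and $F=\sep(x,z)$ is a flat of rank two, then $F$ is complete at $x$.
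\end{lemma}
\begin{proof}
Let $m=|F|$. Restriction to $F$ embeds $\conv(x,z)$ isometrically in the cycle $G_F$, sending $x$ and $z$ to opposite vertices. The image is a union of geodesics between these vertices. So it is either all of $G_F$, in which case we are done, or a path with $m+1$ vertices. In the second case (\ref{eq:ratio}) and Lemma~\ref{lem:measure} give
\[
1\leq(m+1)\left(\frac1{2m}+\frac\eta2\right).
\]
For $2\leq m\leq5$ the right side is at most $\frac34+3\eta<1$. This proves the lemma for $m\leq5$.

Now let $m\geq6$. For $e\notin F$, Proposition~\ref{prop:rank-three} shows that $F\cup\{e\}$ is a flat. Hence $\{e,f\}$ is a flat for every $f\in F$. If $e$ and $f$ are both walls of a tope $y$, then the case $m=2$, applied to $y^e$ and $y^f$, shows that $f$ is a wall of $y^e$.

Let $t\in G_F$, and let $f$ be a wall of $t$. The set $\{y\in G\mid y|_F=t\}$ is convex, so it is connected by edges with labels outside $F$. By Proposition~\ref{prop:OM}(a), $f$ is a wall of one of its members. By the previous paragraph, $f$ is then a wall of all of them. Thus both walls of $y|_F$ are walls of $y$, for every tope $y$. It follows that $F$ is complete at every tope.
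\end{proof}

\begin{defin}
An element $a\in E$ is \emph{extreme} for $x\in G$ if it is a wall of $x|_F$ for every flat $F$ of rank two containing $a$.
\end{defin}

Walls are extreme. The advantage of extremality is that it can be tested on flats of small rank.

\begin{lemma}\label{lem:extreme-three}
Let $L$ be a flat of rank three. If $a\in L$ is extreme for $x\in G$, then $a$ is a wall of $x|_L$.
\end{lemma}
\begin{proof}
We work in $\M|L$ and write $x$ for $x|_L$. Among the regions which have $a$ as a wall and lie on the same side of $a$ as $x$, choose $y$ nearest to $x$. Suppose that $y\neq x$, and take a wall $b$ of $y$ in $\sep(x,y)$. Then $b\neq a$, and $F=\cl\{a,b\}$ is complete at $y$. Let $g$ be the member of the $F$-polygon through $y$ with $g|_F=x|_F$. Since $a$ is a wall of $x|_F$, it is a wall of $g$. But $g$ lies on the same side of $a$ as $x$, and $\sep(x,g)=\sep(x,y)\setminus F$ is smaller than $\sep(x,y)$. This contradicts the choice of $y$.
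\end{proof}

Let $b$ be a wall of $x$, and let $a\neq b$ be extreme for $x$. With $F=\cl\{a,b\}$, the two walls of $x|_F$ are $a$ and $b$. We define $\theta_{x,b}(a)$ to be the wall of $x^b|_F$ other than $b$. We also put $\theta_{x,b}(b)=b$.

\begin{lemma}\label{lem:transport}
The element $\theta_{x,b}(a)$ is extreme for $x^b$.
\end{lemma}
\begin{proof}
Write $a'=\theta_{x,b}(a)$ with $a\neq b$, and let $F'\neq F$ be a flat of rank two containing $a'$. Then $L=\cl(F\cup F')$ has rank three. By Lemma~\ref{lem:extreme-three}, both $a$ and $b$ are walls of $x|_L$, so $F$ is complete at $x|_L$ in $\M|L$. Therefore $a'$ is a wall of $x^b|_L$, and hence of $x^b|_{F'}$.
\end{proof}

\begin{prop}\label{prop:walls}
Let $x\in G$. Every element extreme for $x$ is a wall of $x$. For any two walls $a,b$ of $x$, the flat $\cl\{a,b\}$ is complete at $x$.
\end{prop}
\begin{proof}
We prove the following by induction on $|\sep(x,z)|$: for all topes $x$ and $z$, every $a\in\sep(x,z)$ which is extreme for $x$ is a wall of $x$. The first assertion is the case $z=-x$.

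Choose a wall $b$ of $x$ in $\sep(x,z)$. We may assume that $b\neq a$. Let $F=\cl\{a,b\}$. Both walls of $x|_F$ lie in $\sep(x,z)$, so $F\subseteq\sep(x,z)$ by Proposition~\ref{prop:OM}(b). Let $b=f_1,f_2,\dots,f_m=a$ be the labels along a geodesic from $x|_F$ to $-x|_F$ in $G_F$. Let $x_i$ be obtained from $x$ by changing the signs at $f_1,\dots,f_i$.

Then $x_1$ is a tope, and $f_2$ is extreme for $x_1$ by Lemma~\ref{lem:transport}. Suppose that $1\leq i<m$, that $x_1,\dots,x_i$ are topes, and that $f_{i+1}$ is extreme for $x_i$. The tope $x_i$ is closer to $z$ than $x$ is, and $f_{i+1}\in\sep(x_i,z)$. So the induction hypothesis shows that $x_{i+1}$ is a tope. If $i+1<m$, Lemma~\ref{lem:transport} shows that $f_{i+2}=\theta_{x_i,f_{i+1}}(f_i)$ is extreme for $x_{i+1}$. Continuing in this way, we find that $x_m$ is a tope with $\sep(x,x_m)=F$. By Lemma~\ref{lem:complete}, $F$ is complete at $x$. In particular $a$ is a wall of $x$.

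For the second assertion, the first assertion and Lemma~\ref{lem:transport} show that $\theta_{x,b}(a)$ is a wall of $x^b$. Repeating this step takes us around the whole polygon.
\end{proof}

\subsection{The Coxeter presentation}
Let $\Delta(x)$ be the set of walls of $x$. By Proposition~\ref{prop:walls} and Lemma~\ref{lem:transport}, each edge gives a bijection $\theta_{x,b}:\Delta(x)\to\Delta(x^b)$, with inverse $\theta_{x^b,b}$. We call the composite of these bijections along a path the \emph{transport} along that path.

\begin{lemma}\label{lem:monodromy}
Transport preserves the numbers $m(a,c)$, and transport around a polygon is the identity.
\end{lemma}
\begin{proof}
Consider $\theta=\theta_{x,b}$ and distinct $a,c\in\Delta(x)$. If $b\in\{a,c\}$, then $\theta(a),\theta(c)$ span the same flat as $a,c$. Otherwise $L=\cl\{a,b,c\}$ has rank three, since a tope in rank two has only two walls. The adjacent triangles $x|_L$ and $x^b|_L$ have sides $a,b,c$ and $\theta(a),b,\theta(c)$ respectively. They share two vertices and have the same type, by Proposition~\ref{prop:rank-three}. So their third vertices have the same multiplicity, that is, $m(a,c)=m(\theta(a),\theta(c))$.

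Now go around an $F$-polygon, and color its edges alternately with two colors. At each step, transport takes the two walls in $F$ to the two walls in $F$ and preserves their colors. So these walls return to themselves. If $c$ is a wall outside $F$, let $L=\cl(F\cup\{c\})$. The transport of $c$ stays in $L\setminus F$. But for $y$ on the polygon, the triangle $y|_L$ has only one wall outside $F$. Hence $c$ returns to itself too.
\end{proof}

The rest of the argument follows the usual proof of the Matsumoto--Tits theorem on reduced words. The idea of reading a Coxeter presentation from the convex cycles of a graph is also used by Marc \cite{Marc}.

\begin{lemma}\label{lem:geodesics}
Any two geodesics of $G$ with the same endpoints are connected by a sequence of moves, each of which replaces one half of a polygon by the other half.
\end{lemma}
\begin{proof}
We use induction on the length. Let the geodesics run from $o$ to $x$, and let their last edges have labels $a$ and $b$. If $a=b$ the induction hypothesis applies. Otherwise $F=\cl\{a,b\}$ is complete at $x$, and $F\subseteq\sep(o,x)$ by Proposition~\ref{prop:OM}(b). So the vertex $x'$ opposite to $x$ in the $F$-polygon lies in $\conv(o,x)$. A geodesic from $o$ to $x'$, followed by either half of the polygon, gives two geodesics related by one move. They end with the labels $a$ and $b$, so by induction they are connected to the two given ones.
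\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix $o\in G$ and let $S=\Delta(o)$. Let $W$ be the Coxeter group with simple generators $S$ in which $st$ has order $m(s,t)$ for $s\neq t$.

For $x\in G$, let $\tau_x:S\to\Delta(x)$ be the transport along a geodesic from $o$ to $x$. It is well defined by Lemmas~\ref{lem:monodromy} and~\ref{lem:geodesics}. Since $G$ is bipartite, every edge lies on a geodesic starting at $o$. Therefore $\tau_{x^b}=\theta_{x,b}\circ\tau_x$ for every wall $b$ of every tope $x$.

Give the edge from $x$ to $x^b$ the color $\tau_x^{-1}(b)$. This does not depend on the choice of endpoint, and each vertex has exactly one edge of each color. Write $x\cdot s$ for the neighbor of $x$ along the edge of color $s$. A walk from $x$ whose colors alternate between $s$ and $t$ goes around the polygon spanned by $\tau_x(s)$ and $\tau_x(t)$. This polygon has length $2m(s,t)$ by Lemma~\ref{lem:monodromy}. So we have defined a right action of $W$ on the vertices of $G$.

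Let $\lambda(x)\in W$ be the product of the colors along a geodesic from $o$ to $x$. The moves of Lemma~\ref{lem:geodesics} act on such words as braid relations, so $\lambda$ is well defined. Again because every edge lies on a geodesic starting at $o$, we have $\lambda(x\cdot s)=\lambda(x)s$. Hence $\lambda(o\cdot w)=w$ for all $w\in W$, and clearly $o\cdot\lambda(x)=x$. Thus $\lambda$ is an isomorphism $G\to\cay(W)$. In particular $W$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\sigma(G)=1$, combine Proposition~\ref{prop:is-OM} with Theorem~\ref{thm:gap}. The converse follows from Theorem~\ref{thm:GG}. Finally, the hull property implies that $\sigma(G)=1$.
\end{proof}

\section{Arbitrary partial cubes}\label{sec:general}

In this section $G$ is any partial cube with the hull property. All convex subgraphs considered below have finitely many labels, and so are finite.

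\begin{lemma}\label{lem:bisect}
If $a\in\sep(x,z)$ is a wall of both $x$ and $z$, then exactly half of the vertices of $\conv(x,z)$ lie on each side of $a$.
\end{lemma}
\begin{proof}
The two sides are $\conv(x,z^a)$ and $\conv(x^a,z)$. Applying (\ref{eq:hull}) to the triples $(x,z^a,z)$ and $(x,x^a,z)$ shows that each contains at least half of the vertices.
\end{proof}

\begin{prop}\label{prop:cycle}
Let $a,b\in\sep(x,y)$ be distinct walls of $x$. Then $\conv(x,y)$ contains a convex cycle through $x^a$, $x$ and $x^b$.
\end{prop}
\begin{proof}
Choose $z\in\conv(x,y)$ nearest to $x$ subject to $a,b\in\sep(x,z)$. We show that $I=\conv(x,z)$ is a cycle.

By the choice of $z$, it is the only vertex of $I$ separated from $x$ by both $a$ and $b$. So its edges in $I$ have labels in $\{a,b\}$. A geodesic from $z$ to $x^a$ does not use the label $a$, so it begins with $b$. Thus $b$ is a wall of $z$, and likewise so is $a$.

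The coordinates $a$ and $b$ cut $I$ into four parts. By Lemma~\ref{lem:bisect}, each of the two coordinates bisects $I$, so opposite parts have equal size. One part is $\{z\}$, so the opposite part is $\{x\}$. The other two are
\[
Q_a=\conv(x^a,z^b)\qquad\text{and}\qquad Q_b=\conv(x^b,z^a).
\]

Let $F=\sep(x,z)\setminus\{a,b\}$, and put $N(p)=\sep(x,p)\cap F$ for $p\in I$. Take $p\in Q_a$ and $q\in Q_b$. There is no edge between $Q_a$ and $Q_b$, so a geodesic from $p$ to $q$ passes through $x$ or through $z$. Accordingly $N(p)\cap N(q)=\emptyset$ or $N(p)\cup N(q)=F$. If $|N(p)|+|N(q)|=|F|$, then in both cases $N(q)=F\setminus N(p)$.

On each of $Q_a$ and $Q_b$, the function $|N|$ takes every value from $0$ to $|F|$. By the previous paragraph it takes each value only once. Hence $Q_a$ and $Q_b$ are paths, and $I$ is a cycle.
\end{proof}

We say that two distinct convex cycles \emph{overlap} if they have at least two edges in common.

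\begin{lemma}\label{lem:no-overlap}
Let $H$ be a convex subgraph of $G$ in which no two convex cycles overlap. Then every convex cycle of $H$ is gated in $H$. Moreover, two convex cycles of $H$ with two labels in common have the same set of labels.
\end{lemma}
\begin{proof}
Let $C$ be a convex cycle of $H$ and let $y\in H$. Choose $x\in C$ farthest from $y$. Both edges of $C$ at $x$ lead closer to $y$. The cycle supplied by Proposition~\ref{prop:cycle} contains these two edges, so it equals $C$. Thus $E(C)\subseteq\sep(x,y)$, and $y$ agrees on $E(C)$ with the vertex of $C$ opposite to $x$. So $C$ is gated in $H$.

Now let $C'$ be a convex cycle of $H$ sharing the labels $a$ and $b$ with $C$. Restriction to $E(C)$ maps $C'$ onto a connected subgraph of a copy of $C$, and all four sign patterns on $\{a,b\}$ occur in the image. The image therefore contains at least three of the four edges labeled $a$ or $b$. In particular it contains two opposite vertices, so $E(C)\subseteq E(C')$. The reverse inclusion follows by symmetry.
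\end{proof}

\begin{prop}\label{prop:overlap}
No two convex cycles of $G$ overlap.
\end{prop}
\begin{proof}
Suppose otherwise, and choose overlapping cycles $C_1,C_2$ with $|E(C_1)\cup E(C_2)|$ as small as possible. Let $H$ be the convex set of vertices which agree with $C_1\cap C_2$ outside $E(C_1)\cup E(C_2)$. By minimality, any two overlapping cycles in $H$ together use all of its labels. So Lemma~\ref{lem:no-overlap} applies to every convex subgraph of $H$ which misses a label of $H$. Put
\[
A=E(C_1)\setminus E(C_2),\qquad B=E(C_2)\setminus E(C_1).
\]

The intersection $\pi=C_1\cap C_2$ is a proper convex subgraph of each cycle. So it is a path with labels $p_1,\dots,p_k$, where $2\leq k<|E(C_i)|$ for $i=1,2$. Let $c$ and $d$ be the labels which follow $p_k$ on $C_1$ and on $C_2$, and let $d^*$ be the label which precedes $p_1$ on $C_2$. An edge at a vertex of $C_i$ with label in $E(C_i)$ belongs to $C_i$. Hence $c\in A$ and $d,d^*\in B$.

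Write $b=p_k$, and let $x$ be the vertex of $\pi$ between the edges $p_{k-1}$ and $p_k$. Let $z_i$ be the vertex opposite to $x$ in $C_i$, and let $y_i=z_i^b$. The edges of $C_1$ at $y_1$ have labels $b,c$, and the edges of $C_2$ at $y_2$ have labels $b,d$. Since $\sep(z_1,z_2)=A\cup B$, the set
\[
J=\conv(y_1,z_2)=\conv(y_2,z_1)
\]
has $E(J)=A\cup B\cup\{b\}$. In particular it misses the label $p_1$.

We first show that $J$ is a cycle. By Proposition~\ref{prop:cycle}, $J$ contains a convex cycle $D_1$ through the edges $b,c$ at $y_1$. This cycle overlaps $C_1$, so $B\subseteq E(D_1)$. In the same way $J$ contains a convex cycle $D_2$ through the edges $b,d$ at $y_2$, with $A\subseteq E(D_2)$. The cycles $D_1$ and $D_2$ share the labels $b$ and $c$. By Lemma~\ref{lem:no-overlap}, applied to $J$, they have the same labels. So both use all the labels of $J$, and $D_1=D_2=J$. As $z_1$ is opposite to $y_2$ in $J$, the two edges of $J$ at $z_1$ have labels $b$ and $d$. In particular $w=z_1^d$ is a vertex of $H$.

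Next we show that $d^*=d$. Let $x^*$ be the vertex of $\pi$ between $p_1$ and $p_2$, and let $z^*$ be opposite to $x^*$ in $C_1$. The previous paragraph, applied with $\pi$ reversed, shows that $w^*=(z^*)^{d^*}$ is a vertex of $H$. We have $\sep(z_1,z^*)=\{p_2,\dots,p_{k-1}\}$, so $z^*$ agrees with $z_1$ on $E(J)\cup\{p_1\}$. Thus $w^*$ and $J$ both lie in the convex set $H'$ of vertices of $H$ which agree with $z_1$ at $p_1$. By Lemma~\ref{lem:no-overlap}, $J$ is gated in $H'$. On $E(J)$, the vertex $w^*$ differs from $z_1$ only at $d^*$. So $d^*$ labels an edge of $J$ at $z_1$, which forces $d^*=d$.

The edges of $C_2$ just before and just after $\pi$ have the same label, so they are opposite. Therefore $E(C_2)=\{p_1,\dots,p_k,d\}$. By symmetry $E(C_1)=\{p_1,\dots,p_k,c\}$, and $J$ is a hexagon with labels $b,c,d$.

Now consider the triple $(x,y_1,w)$. The hull $\conv(x,y_1)$ is a path in $C_1$ with $k+1$ vertices, and $\conv(y_1,w)$ is a path in $J$ with $3$ vertices. On the other hand $\conv(x,w)=H$. It contains the $3(k+1)$ vertices of $C_1\cup C_2$, and also $w$, which lies on neither cycle because $c,d\in\sep(x,w)$. This contradicts (\ref{eq:hull}).
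\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Parts (i) and (ii) are Propositions~\ref{prop:cycle} and~\ref{prop:overlap}. A cell inherits the hull property, so (iii) follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Signed graphs}\label{sec:signed}

A simple signed graph $\Sigma$ on $n$ vertices, with half-edges allowed, corresponds to a subset $\A_\Sigma$ of the hyperplanes $x_i=\pm x_j$ and $x_i=0$ of the reflection arrangement of type $B_n$. Its acyclic orientations correspond to the regions of $\A_\Sigma$ \cite{Zaslavsky}. Let $G_\Sigma$ be the graph of these regions.

\begin{cor}\label{cor:signed}
The graph $G_\Sigma$ satisfies Sidorenko's inequality if and only if it is a product of Cayley graphs of Coxeter groups of types $A$, $B$ and $D$. In all other cases $\sigma(G_\Sigma)<\frac{199}{200}$, and $G_\Sigma$ does not have the hull property.
\end{cor}
\begin{proof}
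By Theorems~\ref{thm:main} and~\ref{thm:gap}, it suffices to show that if $G_\Sigma\cong\cay(W)$, then $W$ has only factors of types $A$, $B$ and $D$. In this situation $\A_\Sigma$ has the same matroid as the reflection arrangement of $W$.

A factor of $W$ of rank $r$ corresponds to a set of hyperplanes spanning a flat of rank $r$ in the $B_n$ arrangement. Such a flat is a product of arrangements of type $A$ and at most one of type $B$. It has at most $r^2$ hyperplanes, with equality only if it is of type $B_r$. This excludes $I_2(m)$ for $m\geq5$. It also excludes $H_3$, $F_4$, $H_4$, $E_7$ and $E_8$, which have $15$, $24$, $60$, $63$ and $120$ reflections. A factor $E_6$, with $36$ reflections, would have the matroid of $B_6$. But $B_6$ has flats of rank two with four elements, and $E_6$ has none.
\end{proof}

Conversely, by \cite{GG-hull}, such a product has the hull property when it has no factor $D_m$ with $m\geq5$.

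\begin{remark}
Two questions remain. First, we have not optimized the constant in Theorem~\ref{thm:gap}, and we do not know whether a gap persists for antipodal partial cubes which are not tope graphs.

Second, the three conditions of Theorem~\ref{thm:general} do not imply the hull property. The two hexagons and the square at the identity of $\cay(\S_4)$ form a partial cube on $11$ vertices which satisfies all three. In this graph the hulls $\conv(3214,1432)$, $\conv(1432,1423)$ and $\conv(3214,1423)$ have $5$, $2$ and $11$ vertices. It would be interesting to know which mediangle graphs with Coxeter cells carry the hull metric.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLSWZ}
A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler,
\emph{Oriented matroids}, second edition, Cambridge University Press, 1999.

\bibitem{CGK}
V.~Chepoi, A.~Genevois, and K.~Knauer,
\emph{Cell structure of bipartite mediangle graphs}, preprint, 2025.

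\bibitem{daSilva}
I.~P.~F. da Silva,
\emph{Axioms for maximal vectors of an oriented matroid: a combinatorial characterization of the regions determined by an arrangement of pseudohyperplanes},
European J. Combin. \textbf{16} (1995), 125--145.

\bibitem{EKR}
R.~Ehrenborg, C.~Klivans, and N.~Reading,
\emph{Coxeter arrangements in three dimensions},
Beitr. Algebra Geom. \textbf{57} (2016), 891--897.

\bibitem{GG-hull}
C.~Gaetz and Y.~Gao,
\emph{The hull metric on Coxeter groups},
Comb. Theory \textbf{2} (2022); arXiv:2012.06841.

\bibitem{GG-separable}
C.~Gaetz and Y.~Gao,
\emph{Separable elements and Bruhat orders}, arXiv:2610.22857, 2026.

\bibitem{Geis}
D.~Geis,
\emph{Combinatorics of free and simplicial line arrangements}, arXiv:1809.09362, 2018.

\bibitem{Genevois}
A.~Genevois,
\emph{Rotation groups, mediangle graphs, and periagroups: a unified point of view on Coxeter groups and graph products of groups}, arXiv:2212.06421, 2022.

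\bibitem{KM}
K.~Knauer and T.~Marc,
\emph{On tope graphs of complexes of oriented matroids},
Discrete Comput. Geom. \textbf{63} (2020), 377--417.

\bibitem{Liu}
Z.~Liu,
\emph{The strong hull property for affine irreducible Coxeter groups of rank 3}, arXiv:2505.15871, 2025.

\bibitem{Marc}
T.~Marc,
\emph{Mirror graphs: graph theoretical characterization of reflection arrangements and finite Coxeter groups},
European J. Combin. \textbf{63} (2017), 115--123.

\bibitem{Sidorenko}
A.~Sidorenko,
\emph{Inequalities for the number of linear extensions},
Order \textbf{8} (1991), 331--340.

\bibitem{Zaslavsky}
T.~Zaslavsky,
\emph{Orientation of signed graphs},
European J. Combin. \textbf{12} (1991), 361--375.

\end{thebibliography}

\end{document}
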